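\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{result}{Result}

\begin{document}

\title{Stable solitons of unlimited power under spatially localized cubic-quintic-septimal nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine rigorously when the nonlinear Schr\"odinger equation with a Gaussian-localized cubic-quintic-septimal nonlinearity has stable solitons of arbitrarily high power. With the focusing cubic and septimal coefficients scaled to $1$, this happens if and only if the quintic coefficient obeys $g\le-2$, whatever the width of the Gaussian. In that range, previously classified as unstable, the whole lower soliton branch is orbitally stable and carries each power above an explicit threshold exactly once. Stability is decided by the slope of the power with respect to the peak intensity. The Vakhitov-Kolokolov criterion is equivalent to this rule for $g\ge-\sqrt3$, and can fail for every smaller $g$. For narrow Gaussians we obtain the stability diagram at all amplitudes and the finite-width correction to the largest stable power.
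\end{abstract}

\section{Introduction}

The power that a spatial soliton can carry is usually limited by collapse. Competing nonlinearities can raise this limit, and cubic, quintic and septimal (CQS) responses of adjustable strength are available in metal colloids \cite{colloid}. In uniform one-dimensional CQS media, soliton stability has been studied by variational and numerical methods \cite{Reyna} and through the quadrature of the stationary equation \cite{LTZ,MT}. Spatial modulation of the nonlinearity is another means of control \cite{KMT,FSW}, but it removes the quadrature.

The two mechanisms were combined by Fabrelli, Sudharsan, Radha, Gammal and Malomed \cite{source}, who confined the CQS terms to a Gaussian of width $1/b$. For quintic coefficients $|g|\le1.5$, their computed spectra agreed with the Vakhitov-Kolokolov (VK) criterion $dk/dP>0$ \cite{VK}, where $k$ is the propagation constant and $P$ is the power. Replacing the Gaussian by a delta-function, they estimated the largest stable power as
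\begin{equation}
P_\delta=\frac{P_0}{1-g^2/4},\qquad P_0\equiv\frac{b}{\sqrt{2\pi}},\qquad -2<g<0. \label{Pd}
\end{equation}
For $g\le-2$ they noted that the power is unbounded, but judged the family to be completely unstable.

The closest rigorous results concern other settings. For a point nonlinearity, Buslaev, Komech, Kopylova and Stuart \cite{BKKS,KKS} identified the stability range, which includes states with $dk/dP<0$ when the nonlinear index decreases with intensity. Such stable states also exist in a cubic-quintic medium with a linear point defect \cite{GMW}. For smooth profiles, stability of entire branches was proved by McLeod, Stuart and Troy \cite{MST} in the presence of a linear well, and by Genoud \cite{G10,G13} for coefficients decaying as $|x|^{-\alpha}$ with $\alpha<1$. The theorems for smooth profiles assume an index that grows with intensity. They cover neither the present Gaussian model nor a nonmonotone response.

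The aim of this work is to treat the Gaussian model itself, at every width. The main new tool is a Wronskian inequality that makes the integral identity of Ref.~\cite{MST} usable when its weight changes sign. Section 2 sets out the model. Section 3 proves the results valid for all $b$, including the stability of solitons of unlimited power at $g\le-2$. Section 4 treats tight confinement and corrects Eq.~(\ref{Pd}). Section 5 lists what remains open.

\section{The model}

Absorbing the power into the field, we write the equation of Ref.~\cite{source} as
\begin{equation}
i\Psi_z+\tfrac12\Psi_{xx}+V(x)f(|\Psi|^2)\Psi=0,\qquad V=e^{-b^2x^2/2},
\end{equation}
where $b>0$, $f(\rho)=\rho h(\rho)$, $h(\rho)=1+g\rho+\rho^2$, and $g$ is the coefficient called $g_5$ there. A \emph{soliton} is a solution $e^{ikz}U(x)$ with $U\in H^1(\mathbb R)$ and $U>0$:
\begin{equation}
\tfrac12U''=(k-N)U,\qquad N\equiv Vf(\rho),\qquad \rho\equiv U^2. \label{stat}
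\end{equation}
Then $k>0$, and $U$ decays at the rate $\kappa=\sqrt{2k}$. The power is $P=\int\rho\,dx$ and the peak intensity is $s=\max\rho$. Primes, dots and the subscript $\rho$ denote derivatives with respect to $x$, $s$ and $\rho$. We also put $y=b^2x^2$ and $F(\rho)=\int_0^\rho f\,d\rho$.

For $g\le-2$, $h$ has zeros $s_\pm=(|g|\pm\sqrt{g^2-4})/2$. Since $N\ge k>0$ at the peak, either $s<s_-$ (the \emph{lower branch}) or $s>s_+$.

Stability means orbital stability: all solutions starting sufficiently close to $U$ in $H^1$ remain close to $U$, up to a phase, for all $z$. We denote by $P_{\max}$ the supremum of the powers of stable solitons. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbb R)$, and let $Q$ be the quadratic form of
\begin{equation}
L=-\tfrac12\partial_x^2+k-N-2V\rho f_\rho .
\end{equation}
The other linearized operator, $-\frac12\partial_x^2+k-N$, is nonnegative with kernel spanned by $U$. The following standard criteria therefore apply.
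\begin{itemize}
\item[(A)] If $Q$ is coercive in $H^1$ on real functions $v\perp U$, the soliton is stable \cite{W,GSS}.
\item[(B)] If $L$ has exactly one negative eigenvalue and no kernel, and $dP/dk<0$ along the family, the soliton is unstable \cite{GSS}.
\item[(C)] If $Q(v)<0$ for some $v\perp U$, the linearized equation has an exponentially growing solution \cite{VK,Gr}.
\end{itemize}

Where $f\ne0$, define $\sigma=\rho f_\rho/f$ and $\theta=2-\sigma-y$. The products $\sigma N$ and $\theta N$ are smooth everywhere. Put $p=-U'$ and $\Lambda=U+2xU'$. Then $\Lambda\perp U$, and Eq.~(\ref{stat}) yields
\begin{equation}
LU=-2\sigma NU,\qquad Lp=b^2xNU,\qquad L\Lambda=-4kU+2\theta NU. \label{ids}
\end{equation}

\section{Exact results for an arbitrary width}

\subsection{The soliton family}

Let $I$ be the set of $s>0$ such that $f(s)>0$ and $f\ge0$ on $[0,s]$. It contains the peak intensities of all solitons if $g\ge-2$, and it equals $(0,s_-)$ if $g<-2$.

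\begin{result}\label{R1}
For each $s\in I$ there is exactly one soliton. It is even, has $U'<0$ at $x>0$, and depends analytically on $s$. For $g\ge-2$ it is jointly continuous in $(s,g)$.
\end{result}

\emph{Symmetry and uniqueness.} We adapt the separation-of-graphs method \cite{Toland,JS}. Along a monotone descent from a critical point with intensity $s_1$,
\begin{equation}
\tfrac12U'^2=\int_\rho^{s_1}(Vf-k)\,d\rho. \label{first}
\end{equation}
Compare two descents from the same level, in a range where $f\ge0$. Let $t_{1,2}(\rho)$ be the distances travelled, and let the second descent continue to $\rho=0$. Suppose that $k_1\le k_2$, that $V_1(t_1)\ge V_2(t_2)$ whenever $t_1\le t_2$, and that $\Delta(\rho)=U_1'^2-U_2'^2$ is positive just below $s_1$. While $\Delta>0$ we have $t_1<t_2$, so by Eq.~(\ref{first}) $\Delta$ cannot decrease as $\rho$ falls. Hence $U_1$ vanishes at a finite distance and is not a soliton.

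Note also that if $U'=U''=0$ at some $x>0$, then $U'''=2b^2xkU>0$ there. Thus $U'>0$ on both sides of such a degenerate point.

If the rightmost critical point $x_1$ of a soliton were positive, it would therefore have $U''(x_1)<0$. The comparison, applied to its left and right flanks, gives a contradiction. Likewise, the leftmost critical point cannot be negative. So $x=0$ is the only one, and $U$ is even. The comparison also excludes two solitons with equal $s$ and $k_1<k_2$, which proves uniqueness.

\emph{Existence.} Solve Eq.~(\ref{stat}) with $U(0)=\sqrt s$, $U'(0)=0$ and $0<k<f(s)$. The set of $k$ for which $U$ descends to zero at a finite distance is open. It contains all small $k$, since at $k=0$ the solution is concave while positive. The set of $k$ for which $U'$ first returns to zero while $U>0$ is also open, because that critical point is nondegenerate. It contains all $k$ close to $f(s)$, since $U''(0)=0<U''''(0)$ at $k=f(s)$. Some $k$ belongs to neither of these disjoint sets. The corresponding $U$ is positive and decreasing, and $U''\to2kU(\infty)$ forces $U(\infty)=0$.

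\emph{Smoothness.} On $x>0$ we have $p>0$ and $Lp\ge0$, with $Lp\not\equiv0$ and $p(0)=0$. The essential spectrum of $L$ on the half-line with the Dirichlet condition is $[k,\infty)$. If there is an eigenvalue below $k$, pairing the positive ground state with $Lp$ shows that it is positive. Hence
\begin{equation}
Q\ \text{is coercive on}\ \{v\in H^1(\mathbb R):v(0)=0\}, \label{dir}
\end{equation}
and $L$ obeys the maximum principle on subintervals of $(0,\infty)$. The decaying solutions on $x>0$ of
\begin{equation}
L\eta=0,\quad \eta(0)=\frac1{2\sqrt s};\qquad L\zeta=U,\quad\zeta(0)=0
\end{equation}
thus exist and are positive. Green's formula gives $\eta(0)\zeta'(0)=2\int_0^\infty\eta U\,dx>0$.

On even $H^2$ functions, the linearization of Eq.~(\ref{stat}) with prescribed $U(0)$ is $(v,\gamma)\mapsto(Lv+\gamma U,v(0))$, a Fredholm map of index zero. An element of its kernel has $v=-\gamma\zeta$ and $v'(0)=0$, so it vanishes. The analytic implicit function theorem therefore applies in $(s,g)$. The nearby solutions are positive, because they continue the isolated ground state of $-\frac12\partial_x^2-N$. This proves Result~\ref{R1}.

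For later use, put $q=p/U$ on $x>0$. Integrating Eq.~(\ref{stat}) from infinity gives
\begin{equation}
\tfrac12q^2=k-\frac1\rho\int_0^\rho Vf\,d\rho. \label{q}
\end{equation}
Consequently,
\begin{equation}
0<q<\kappa,\qquad q'=2N+q^2-\kappa^2<2N,\qquad P>s/\kappa. \label{qb}
\end{equation}

\subsection{The stability criterion}

\begin{result}\label{R2}
A soliton with $s\in I$ is stable if $\dot P>0$ and unstable if $\dot P<0$. For $g\ge-\sqrt3$ one has $\dot k>0$, so this rule coincides with the VK criterion.
\end{result}

Extend $\eta$ and $\zeta$ evenly. The function $w=\dot U$ satisfies
\begin{equation}
Lw=-\dot kU,\qquad w=\eta-\dot k\zeta,\qquad \dot P=2\langle U,w\rangle. \label{w}
\end{equation}
In particular, $\dot k\le0$ implies $w>0$ and $\dot P>0$.

Let $c=\langle U,\eta\rangle/\langle U,\zeta\rangle>0$ and $v_*=\eta-c\zeta$, so that $v_*\perp U$. For any $v_0$ with $v_0(0)=0$ we have $Q(v_*,v_0)=-c\langle U,v_0\rangle$. Also $Q(v_*,w)=0$. Writing $v_*=w+(\dot k-c)\zeta$, we obtain
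\[
Q(v_*)=c(c-\dot k)\langle U,\zeta\rangle=c\dot P/2 .
\]
Every $v\perp U$ has the form $\alpha v_*+v_0$ with $v_0(0)=0$ and $v_0\perp U$. Therefore
\begin{equation}
Q(v)=Q(v_0)+\tfrac12c\,\alpha^2\dot P. \label{split}
\end{equation}
If $\dot P>0$, criterion (A) holds by Eq.~(\ref{dir}). If $\dot P<0$, then $\dot k>0$ and $L$ has a negative eigenvalue. By Eq.~(\ref{dir}) the rest of its spectrum is positive, so (B) applies.

Finally, $f_\rho=1+2g\rho+3\rho^2\ge0$ for $g\ge-\sqrt3$. Pairing $LU$ with $w$ gives $\dot kP=2\langle V\rho f_\rho U,w\rangle$. If $\dot k\le0$, the right-hand side would be positive, which is impossible.

\subsection{Solitons that are stable at every width}

For $-2<g<0$, define $s_\sigma=(2-\sqrt{4-g^2})/|g|$ and
\begin{equation}
S(g)=\begin{cases}
|g|/2,&0<|g|\le2/\sqrt3,\\
1/\sqrt3,&2/\sqrt3\le|g|\le\sqrt3,\\
s_\sigma,&\sqrt3\le|g|<2.
\end{cases}
\end{equation}

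\begin{result}\label{R3}
Let $b>0$ be arbitrary. If $g\le-2$, then $\dot P>0$ on the whole lower branch. If $-2<g<0$, then $\dot P>0$ for $0<s\le S(g)$.
\end{result}

We have $\sigma(0)=1$ and $\sigma_\rho=(g+4\rho+g\rho^2)/h^2$. It suffices to treat two cases.
\begin{itemize}
\item[(a)] Either $g\le-2$ and $s<s_-$, or $-2<g<0$ and $s\le s_\sigma$. Here $\sigma_\rho\le0$, so $\sigma\le1$ and $\sigma$ is nondecreasing in $x>0$.
\item[(b)] $-\sqrt3\le g<0$ and $s\le\min(|g|/2,1/\sqrt3)$. Here $0\le\sigma\le1$.
\end{itemize}
In case (a) we assume $\dot P\le0$ and derive a contradiction. This settles all small $s$. By continuity, in case (b) it is then enough to exclude $\dot P=0$.

We work on $x>0$. By Eq.~(\ref{w}), $\dot k>0$ and $w$ has a first zero $x_0$. The maximum principle gives $w<0$ beyond $x_0$. Put $\phi=w/U$ and $m=NUw$. Pairing Eq.~(\ref{ids}) with $w$ gives identities of the type used in Refs.~\cite{MST,G13}:
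\begin{equation}
k\dot P=2\int_0^\infty\theta m\,dx,\qquad \dot kP=4\int_0^\infty\sigma m\,dx. \label{mst}
\end{equation}
We shall show that the first integral is positive.

\emph{Step 1: $\theta$ changes sign once, from positive to negative.} In case (a), $\theta$ is strictly decreasing and $\theta(0)\ge1$.

In case (b), $N$ decreases. Hence $p'=2(N-k)U$ decreases while it is positive, and stays negative afterwards. It follows that $p/x$ decreases, so $xp\le2(\sqrt s-U)$ and $xpU\le s-\rho$. The function $B=f\theta=\rho-\rho^3-yf$ satisfies $B(0)>0$ and
\begin{equation}
\tfrac12xB'=-xpU(1-3\rho^2-yf_\rho)-yf .
\end{equation}
At fixed $\rho$ and $xpU$, the right-hand side is affine in $y$. It is negative at $y=0$. At $y=2-\sigma$ it equals $f\,[xpU\sigma_\rho-(2-\sigma)]$. This is clearly negative if $\sigma_\rho\le0$. If $\sigma_\rho>0$, the bounds $h\ge1/3$ and $g\le-2s$ give
\[
xpU\sigma_\rho\le9(s-\rho)(4\rho-2s)\le\tfrac94s^2\le\tfrac34<2-\sigma,
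\]
so it is negative again. Thus $B'<0$ wherever $B\ge0$. Consequently, in case (b) the product $\theta N=VB$ strictly decreases until it becomes negative, and then stays negative.

\emph{Step 2: the sign of $\sigma$ where $\phi$ decreases.} Equation (\ref{w}) reads
\[
(\rho\phi')'=2\rho(\dot k-2\sigma N\phi),\qquad\phi'(0)=0 .
\]
In case (a), if $\sigma\le0$ at some $x\in(0,x_0]$, then $\sigma\le0$ on $[0,x]$, and so $\phi'(x)>0$. Therefore $\sigma>0$ at every point of $(0,x_0]$ where $\phi'\le0$, including $x_0$. In case (b), $\sigma\ge0$ everywhere.

\emph{Step 3: the case $\theta(x_0)\ge0$.} In case (a), monotonicity of $\sigma$ and Eq.~(\ref{mst}) give $\sigma(x_0)\int m\ge\int\sigma m>0$, so $\int m>0$. Then $\int\theta m>\theta(x_0)\int m\ge0$. In case (b), Step 1 gives $\int\theta m>(\theta N)(x_0)\int Uw=0$.

\emph{Step 4: the case $\theta(x_0)<0$.} Now $x_0$ lies in the tail of the Gaussian, and freezing the weight at $x_0$ gives the wrong sign. Instead, consider on $[0,x_0]$
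\begin{equation}
T(x)=m(x)-b^2\int_x^{x_0}t\,m(t)\,dt,\qquad
T'=\rho N\,[\phi'-2q(1+\sigma)\phi].
\end{equation}
Where $\phi'<0$, Step 2 gives $T'<0$. For the remaining points we use the Wronskian
\[
W=p'w-pw'=\rho(q'\phi-q\phi').
\]
Equations (\ref{ids}) and (\ref{w}) give $W'=-2b^2xm-2\dot kpU$, and $W(x_0)\ge0$. Where $\phi'\ge0$ and $x<x_0$, Eq.~(\ref{qb}) then yields
\begin{equation}
2b^2\int_x^{x_0}t\,m\,dt\le W\le\rho q'\phi<2m,
\end{equation}
that is, $T>0$.

At each point of $(0,x_0)$ we thus have $T>0$ or $T'<0$. If $T$ were nonpositive at such a point, it would strictly decrease from there on, contradicting $T(x_0)=0$. So $T>0$ on $(0,x_0)$. Since $\int_0^{x_0}T\,dx=\int_0^{x_0}(1-y)m\,dx$, we obtain
\begin{equation}
\int_0^\infty\theta m\,dx=\int_0^{x_0}T\,dx+\int_0^{x_0}(1-\sigma)m\,dx+\int_{x_0}^\infty\theta m\,dx>0 .
\end{equation}
The last term is positive because both $\theta$ and $m$ are negative beyond $x_0$. This proves Result~\ref{R3}.

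\subsection{Solitons that are unstable at every width}

\begin{result}\label{R4}
If $g\ge-2$ and $s\ge10/3$, then $\dot P<0$ for every $b>0$.
\end{result}

We use the familiar dilation test \cite{FO}. By Eq.~(\ref{ids}), $Q(\Lambda)=2\int\theta N(x\rho)'dx$. Integrating each power of $\rho$ by parts gives, for any soliton,
\begin{equation}
Q(\Lambda)=2\int_{\mathbb R}V\left[\frac{\rho^2}2-\frac{3\rho^4}4+y\Big(\rho^2-\frac{\rho^4}2\Big)-y^2F\right]dx. \label{dil}
\end{equation}
For $g\ge-2$,
\[
4F/\rho^2\ge2-\tfrac83\rho+\rho^2>\left(\tfrac{11}9-\tfrac23\rho\right)^2\ge\left[\max\left(0,1-\tfrac12\rho^2\right)\right]^2 .
\]
The middle inequality is $41-84\rho+45\rho^2>0$, and the last one follows from $(\rho-\frac23)^2\ge0$. Maximizing over $y\ge0$, we find that the last two terms in the bracket of Eq.~(\ref{dil}) add up to at most $\rho^2$. Let $x_2>0$ be the point where $\rho^2=2$. Since $V$ and $\rho$ decrease,
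\begin{equation}
Q(\Lambda)\le3\int_0^\infty V\rho^2(2-\rho^2)\,dx\le3V(x_2)\int_0^\infty\rho^2(2-\rho^2)\,dx. \label{cheb}
\end{equation}

As a function of $\rho$, $V$ is increasing. Hence the weighted mean $F^{-1}\int_0^\rho Vf\,d\rho$ is nondecreasing, and it equals $ks/F(s)$ at $\rho=s$. For $s\ge8/3$, the convex function $F/\rho^2$ attains its maximum over $[0,s]$ at $s$. Equation (\ref{q}) therefore gives $q^2\ge\kappa^2(1-\rho/s)$. Using also $q<\kappa$ and $dx=-d\rho/(2q\rho)$, we get
\[
\int_0^\infty\rho^2dx\le\frac{2s^2}{3\kappa},\qquad\int_0^\infty\rho^4dx>\frac{s^4}{8\kappa}.
\]
Since $s^2>32/3$, Eq.~(\ref{cheb}) gives $Q(\Lambda)<0$. Then $\dot P<0$ by Eq.~(\ref{split}).

\subsection{The largest power}

\begin{result}\label{R5}
For every $b>0$, stable solitons of arbitrarily high power exist if and only if $g\le-2$.

For $g\le-2$, the lower branch carries exactly the powers $P>P_0$, each of them once, and all its solitons are stable. It includes solitons of arbitrarily high power with $dk/dP<0$.

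For $-2<g<0$, $P_{\max}=\max_sP(s)$, and this maximum is attained in $S(g)<s<10/3$. If $-4\sqrt2/3\le g<0$, then $P_{\max}>P_\delta$.
\end{result}

We use the limit $P\to P_0$ as $s\to0$. It follows from Eq.~(\ref{small}) below, whose derivation relies only on Result~\ref{R1}.

Let $g\le-2$. As $s\to s_-$, we have $k\le f(s)\to0$, so $P>s/\kappa\to\infty$. Moreover, $\dot k<0$ at points arbitrarily close to $s_-$. Results~\ref{R2} and \ref{R3} give the remaining claims for this range.

For $g>-2$, $P(s)$ is bounded, by Result~\ref{R4}. If also $g<0$, Results~\ref{R3} and \ref{R4} locate its maximum. By analyticity, $\dot P>0$ just to the left of that point, so the maximum equals $P_{\max}$.

For $g\ge-4\sqrt2/3$, the function $\rho f$ is nondecreasing. Hence
\[
\kappa s=2\kappa\int_0^\infty Up\,dx\le\tfrac12\int_{\mathbb R}(U'^2+\kappa^2U^2)\,dx=\int_{\mathbb R}V\rho f\,dx\le\frac{sf(s)}{P_0}.
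\]
Thus $P>s/\kappa\ge P_0/h(s)$. At $s=|g|/2$ the right-hand side is $P_\delta$.

\section{The analytical solution beyond the delta-functional limit}

\subsection{A convergent expansion}

Introduce $\xi=bx$ and
\[
(a_1,a_2,a_3)=\frac{(s,gs^2,s^3)}{b^2},\qquad\lambda=\sum_ja_j=\frac{f(s)}{b^2},\qquad\nu=\sum_jja_j=\frac{sf_\rho(s)}{b^2}.
\]
We seek the soliton in the form $U=\sqrt s\,e^{-\lambda\tau(|\xi|)}$, where $\tau=\int_0^\xi(K-Y)\,d\xi$, $K=Y(0)$ and $\kappa=b\lambda K$. The equation for $q'$ in (\ref{qb}) holds if
\begin{equation}
Y(\xi)=\int_\xi^\infty\left[2V\Gamma-\lambda Y(2K-Y)\right]d\xi,\qquad
\Gamma=1+\sum_ja_j\frac{e^{-2j\lambda\tau}-1}{\lambda}. \label{fix}
\end{equation}
The function $\Gamma$ is entire in $(\tau,a)$ and grows at most exponentially in $\tau$, whereas $V=e^{-\xi^2/2}$. The right-hand side is therefore an analytic map of $(Y,a)$ into the space of continuous functions on $[0,\infty)$ with the norm $\sup e^{\xi}|Y|$.

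At any $a$ with $\lambda=\nu=0$, this map does not depend on $Y$, and its value is $Y_0=2\int_\xi^\infty V d\xi$. Near each such $a$, the implicit function theorem gives a solution analytic in $a$. For $\lambda>0$ it defines a soliton. This is the soliton of Result~\ref{R1} whenever $g\ge-2$. The same is true for $g<-2$ and small $s$, since $\tau$ is bounded below and hence $\rho<s_-$.

Integrating $\kappa\rho=(q+b\lambda Y)\rho$ gives the exact formula
\begin{equation}
P=\frac{P_0R}{h(s)},\qquad R(a)=\frac{\sqrt{2\pi}}K\left(1+2\lambda\int_0^\infty Ye^{-2\lambda\tau}d\xi\right). \label{R}
\end{equation}
Here $R$ is analytic, and $R=1$ where $\lambda=\nu=0$.

Near $a=0$ we have $\Gamma=1-2\nu\tau+O(|a|^2)$. With $K_0=\sqrt{2\pi}$, integration by parts over $\xi>0$ gives
\[
\int Y_0=2,\qquad\int Y_0^2=(4-2\sqrt2)K_0,\qquad 2\int V\tau_0=\int Y_0(K_0-Y_0)=(2\sqrt2-2)K_0 .
\]
Equations (\ref{fix}) and (\ref{R}) then yield
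\begin{align}
K/K_0&=1-2\sqrt2\,\lambda-(4\sqrt2-4)\nu+O(|a|^2),\nonumber\\
R&=1+(4+2\sqrt2)\lambda+(4\sqrt2-4)\nu+O(|a|^2). \label{exp}
\end{align}
In particular, for any fixed $b$ and $g$,
\begin{equation}
P=P_0\left[1+\left(6\sqrt2/b^2-g\right)s+O(s^2)\right]. \label{small}
\end{equation}
Low-intensity solitons are thus stable for $gb^2<6\sqrt2$ and unstable for $gb^2>6\sqrt2$.

\subsection{The stability diagram and the largest power}

\begin{result}\label{R6}
{\rm(i)} For every $G>0$ there is $b_0$ such that the following holds for $b\ge b_0$ and $-2<g\le G$. If $gb^2\ge6\sqrt2$, all solitons are unstable. Otherwise there is a single turning point $s_c$, with stability for $s<s_c$ and instability for $s>s_c$.

{\rm(ii)} For fixed $-2<g<0$ and $b\to\infty$, $s_c=|g|/2+O(b^{-2})$ and
\begin{equation}
P_{\max}=\frac{b}{\sqrt{2\pi}\,(1-g^2/4)}+\frac{3|g|}{\sqrt\pi\,b}+O(b^{-3}). \label{Pmax}
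\end{equation}

{\rm(iii)} For fixed $g\le-2$ and all sufficiently large $b$, every soliton outside the lower branch, even or not, is linearly unstable.

{\rm(iv)} For any fixed $b>0$, $(2+g)P_{\max}\to P_0$ as $g\downarrow-2$.
\end{result}

\emph{Parts (i) and (ii).} By Result~\ref{R4}, only $0<s\le10/3$ needs attention. There $a=O(b^{-2})$ uniformly. By Eq.~(\ref{R}), $\dot P$ has the sign of
\begin{equation}
H(s)=h(s)\dot R/R-(g+2s).
\end{equation}
For large $b$, $\dot H=-2+O(b^{-2})<0$. Also $H(0)=6\sqrt2/b^2-g$ and $H(10/3)<0$. This proves (i) and the estimate of $s_c$.

Since $s_c$ is a critical point, $P(s_c)-P(|g|/2)=O(P_0b^{-4})$. At $s=|g|/2$ we have $\lambda=\nu=sh/b^2$. Equation (\ref{exp}) then gives $P=P_0[1/h+6\sqrt2\,s/b^2+O(b^{-4})]$, which is Eq.~(\ref{Pmax}).

\emph{Part (iii).} For $g=-2$ and large $b$, $H=(s-1)[(s-1)\dot R/R-2]$ is negative on $1<s\le10/3$. Result~\ref{R4}, Eq.~(\ref{split}) and criterion (C) complete this case.

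Let $g<-2$, $b\ge1$ and $s>s_+$, and suppose that $Q(\Lambda)\ge0$. Below, $C$ denotes constants depending only on $g$. The bracket in Eq.~(\ref{dil}) is at most $(1+\xi^4)(C-\rho^4/8)$. Therefore
\begin{equation}
\int_{\mathbb R}V(1+\xi^4)\rho^4d\xi\le C,\qquad\text{and so}\qquad\int_{\mathbb R}(1+|\xi|)|N|U\,d\xi\le C. \label{ap}
\end{equation}
The representation $U=\kappa^{-1}e^{-\kappa|x|}*(NU)$ gives $|U'|\le\int|N|U\,dx\le C/b$. If the peak is at $x_1$, then
\[
0\le\sqrt s-U(0)=-\int_0^{x_1}xU''dx\le2\int_{\mathbb R}|xN|U\,dx\le C/b^2 .
\]
Hence $|U-\sqrt s|\le C(1+|\xi|)/b^2$, and $s\le C$ by Eq.~(\ref{ap}). Substitution in Eq.~(\ref{dil}) gives
\[
Q(\Lambda)=-\frac{2}{P_0}\left[s^3(g+2s)+O(b^{-2})\right].
\]
Since $s>1$ and $g+2s>\sqrt{g^2-4}$, this is negative for large $b$, a contradiction. So $Q(\Lambda)<0$, and (C) applies.

\emph{Part (iv).} The point $(s,g)=(1,-2)$ has $\lambda=\nu=0$, so $R\to1$ there. For $s$ outside any fixed neighborhood of $1$, $P$ is bounded uniformly in $-2\le g\le-1$. This follows from Eq.~(\ref{R}) at small $s$ and from Results~\ref{R1} and \ref{R4} elsewhere. The claim now follows from $\min h=h(|g|/2)=(2+g)(2-g)/4$.

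\medskip
Two bounds of Section 3 are now seen to be sharp. First, for $-2/\sqrt3\le g<0$, a peak intensity is stable at every width if and only if $s\le|g|/2$. Second, take $-2<g<-\sqrt3$ and $s=|g|/3$, where $f_\rho=1-g^2/3<0$. For large $b$ this soliton is stable, while $\kappa=f(s)K/b$ decreases with $s$. Together with Result~\ref{R5}, this shows that the VK criterion can fail for every $g<-\sqrt3$.

The formulas may also be compared with the numerical data of Ref.~\cite{source}. For $g=-1$ and $b=3$, that work reports $P_{\max}=2.22$. Equation (\ref{Pd}) gives $1.60$, whereas the two terms of Eq.~(\ref{Pmax}) give $2.16$. For $g=1$, the boundary $gb^2=6\sqrt2$ lies at $b\approx2.91$, in line with the unstable families found there at $b=3,4,5$. The intermediate stability window reported at $g=1.5$, $b=2.7$ indicates that the restriction to large $b$ in part (i) is needed.

\section{Conclusion}

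At every width of the nonlinear region, $g=-2$ is the exact threshold for stable solitons of unlimited power. At and below it, the entire lower branch is orbitally stable, despite the focusing septimal term and the violation of the VK criterion. Above it, the power is bounded, and the delta-functional estimate has been replaced by bounds and controlled asymptotics for the Gaussian model. The stable solitons found here have $s<10/3$, so their effective width $P/s$ grows at least in proportion to the power. Confining the nonlinearity therefore does not confine these high-power beams.

At moderate $b$, we have not determined the number of turning points for $g>-2$, or the stability of all solitons with $s>s_+$ for $g\le-2$. The marginal solitons with $\dot P=0$ were not treated either. It would also be interesting to extend the Wronskian argument to a two-dimensional nonlinear core.

\end{document}
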